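\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Ad}{\mathbf{A}^{\delta}}
\newcommand{\Bd}{\mathbf{B}^{\delta}}
\newcommand{\Var}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\lfp}{\operatorname{lfp}}
\newcommand{\gfp}{\operatorname{gfp}}
\newcommand{\sle}{\sqsubseteq}
\newcommand{\ov}{\overline}

\begin{document}

\title{Canonicity for mu-calculi:\\ all inductive inequalities, and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
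Conradie and Craig proved that the restricted inductive mu-inequalities are canonical over mu-algebras of the second kind, and that the tame inductive ones are tame canonical. We prove a preservation theorem for all inductive mu-inequalities over all lattice-based mu-algebras. In the canonical extension, each binder receives either its standard or its tame interpretation, according to its sign. It follows that an inductive mu-inequality is canonical if its binders are all $+\mu$ or $-\nu$, and tame canonical if they are all $+\nu$ or $-\mu$. Counterexamples show that neither condition can be dropped. We then characterize canonicity on the larger class of recursive mu-inequalities. Such an inequality is canonical if and only if it has binder-free inductive consequences which imply it on canonical extensions. In particular, a binder-free recursive inequality is canonical if and only if it is equivalent to finitely many inductive ones. Canonicity of inductive mu-inequalities is undecidable.
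\end{abstract}

\section{Introduction}

Kozen's mu-calculus~\cite{Koz} extends modal logic with binders for least and greatest fixed points. Sahlqvist's theorem~\cite{Sah}, extended to the inductive formulas by Goranko and Vakarelov~\cite{GV}, says that modal formulas of a certain shape have first-order correspondents and are canonical. Its correspondence half was carried over to the mu-calculus by van Benthem, Bezhanishvili and Hodkinson~\cite{vBBH}, and by Conradie, Fomatati, Palmigiano and Sourabh~\cite{CFPS}. The latter treat the \emph{recursive} mu-inequalities. Those in which the dependencies between variables are acyclic are called \emph{inductive}.

Less is known about canonicity. Bezhanishvili and Hodkinson~\cite{BH} proved a preservation theorem in which least fixed points are computed from the pre-fixed points that lie in the original algebra. Conradie and Craig~\cite{CC} call this \emph{tame canonicity}, and they also study canonicity for the standard fixed points. Their main result \cite[Theorem 10.1]{CC} concerns two subclasses of the inductive mu-inequalities. The \emph{restricted inductive} ones are canonical over mu-algebras of the second kind, where fixed points are reached by transfinite iteration. The \emph{tame inductive} ones are tame canonical. Conradie, Craig, Palmigiano and Zhao~\cite[Theorems 6.5 and 6.6]{CCPZ} extended both statements to arbitrary normal lattice expansions, keeping the syntactic restrictions and the hypothesis on the algebras. These are the strongest earlier results known to us. Related results for other fragments or semantics are due to Zhao~\cite{Zhao} and to Bezhanishvili and Sourabh~\cite{BS}.

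One would like all inductive mu-inequalities to be canonical, or all to be tame canonical. Both statements are false. We show that the whole class is nevertheless preserved, from every mu-algebra, if the binders $+\nu$ and $-\mu$ are interpreted tamely and the binders $+\mu$ and $-\nu$ in the standard way (Theorem~\ref{thm:main}). This contains both theorems of~\cite{CCPZ}. The hypothesis that the algebra is of the second kind disappears, and of the syntactic restrictions that distinguish the two subclasses only the signs of the binders remain.

Our second result is a necessary and sufficient condition for canonicity on the whole recursive class (Theorem~\ref{thm:char}). It says that a recursive mu-inequality can be canonical only as a consequence of the ordinary canonicity theorem for inductive inequalities. We have not found this in the literature even for inequalities without binders, which are the analogue of the regular formulas of~\cite{GV}. The nearest results we know are Kikot's characterization of Kracht formulas~\cite{KikA} and his dichotomy for logics of first-order diagrams~\cite{KikB}.

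The first proof follows the method of Sambin and Vaccaro~\cite{SV}, with closed elements in place of points as in~\cite{CP}. The second is a compactness argument in the style of van Benthem's preservation theorems. It constructs an algebraic counterpart of the directed simulations of Kurtonina and de Rijke~\cite{KdR}.

Section~\ref{sec:lang} fixes the semantics, Section~\ref{sec:results} states the results, and Section~\ref{sec:classes} defines the syntactic classes. Sections~\ref{sec:approx} and~\ref{sec:ack} provide approximation and Ackermann lemmas. The two theorems are proved in Sections~\ref{sec:ind} and~\ref{sec:rec}. Section~\ref{sec:ex} contains examples, counterexamples and the undecidability result. A standard algebraic lemma is proved in the appendix.

\section{Language and interpretation}\label{sec:lang}

\paragraph{Lattice expansions.}
For a bounded lattice $L$, put $L^+=L$ and let $L^-$ be its order dual. A signature consists of two sets $\mathcal F$ and $\mathcal G$ of connectives, with a sign $s_r\in\{+,-\}$ attached to each coordinate of each connective. In a \emph{normal lattice expansion} (LE) $\A$, each connective is a map $\prod_r A^{s_r}\to A$. In each coordinate it preserves finite joins if it is in $\mathcal F$, and finite meets if it is in $\mathcal G$. The empty join and meet are included.

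The canonical extension $\Ad$ is the complete lattice in which $\A$ is dense and compact, with the $\sigma$-extensions of the members of $\mathcal F$ and the $\pi$-extensions of the members of $\mathcal G$~\cite{GH}. Meets of elements of $A$ are \emph{closed}, and joins of elements of $A$ are \emph{open}. We use the following facts from~\cite{GH}. Directed sets are always non-empty.
\begin{description}
\item[Density.] Every element is a join of closed elements and a meet of open ones.
\item[Compactness.] If $D$ is a down-directed set of closed elements, $U$ is an up-directed set of open elements and $\bigwedge D\le\bigvee U$, then $d\le u$ for some $d\in D$ and $u\in U$.
\item[Distribution.] In $\Ad$ the members of $\mathcal F$ preserve all joins, and those of $\mathcal G$ all meets, in each coordinate.
\end{description}

Throughout, $\Var$ is a variety of LEs closed under canonical extensions, and all algebras belong to $\Var$. An example is the variety of modal bi-Heyting algebras used in~\cite{CC}. There $\mathcal F$ consists of $\Diamond$, co-implication and a copy of $\wedge$, while $\mathcal G$ consists of $\Box$, $\to$ and a copy of $\vee$. Each occurrence of $\wedge$ or $\vee$ may then be read either as the lattice operation or as its copy.

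\paragraph{Fixed points.}
Formulas are built from propositional variables $p$, fixed point variables $X$, $\bot$ and $\top$ by $\wedge$, $\vee$, the connectives, and the binders $\mu X$ and $\nu X$ applied to formulas positive in $X$. A \emph{sentence} has no free fixed point variables. A \emph{mu-inequality} is an inequality between sentences.

An LE is a \emph{mu-algebra} if all formulas have values in it, where $\mu$ denotes the meet of the pre-fixed points and $\nu$ the join of the post-fixed points. These are then the least pre-fixed point and the greatest post-fixed point. Such algebras are said in~\cite{CC} to be of the first kind. They include the algebras of the second kind, which in turn include all complete LEs. Being a least pre-fixed point or a greatest post-fixed point is a first-order property. Hence, by \L o\'s's theorem and induction on formulas, an ultraproduct of mu-algebras is a mu-algebra in which formulas are evaluated coordinatewise.

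On $\Ad$ we also have the \emph{starred} binders
\[
\mu^*X.t=\bigwedge\{a\in A\mid t(a)\le a\},\qquad
\nu^*X.t=\bigvee\{a\in A\mid a\le t(a)\}.
\]
For an assignment $V$ on $\Ad$, we write $\theta(V)$ for the value of $\theta$ in $\Ad$. An assignment is \emph{admissible} if its values lie in $A$, and $\Ad\models_\A\iota$ means that the inequality $\iota$ holds under all admissible assignments. Values computed in a mu-algebra $\A$ are written $\theta^\A(V)$.

\paragraph{Signed formulas.}
We regard $\phi\le\psi$ as the pair of signed generation trees $+\phi$ and $-\psi$. A child has the sign of its parent, except in an antitone coordinate, where the sign changes. We evaluate a node of sign $s$ in $A^s$ or $(A^\delta)^s$. The order, operations and bounds of that lattice are written $\sle,\sqcup,\sqcap,0,1$. From now on, the words join, meet, closed and open refer to $\sle$. Every node is monotone in all its children, and the inner nodes are classified as follows.
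\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$\sqcup$&$\sqcap$&$F$-nodes&$G$-nodes&least binders&greatest binders\\ \hline
$+\vee,\ -\wedge$&$+\wedge,\ -\vee$&$+f,\ -g$&$+g,\ -f$&$+\mu,\ -\nu$&$+\nu,\ -\mu$
\end{tabular}
\end{center}
Here $f\in\mathcal F$ and $g\in\mathcal G$. In $\Ad$, $F$-nodes preserve all joins and $G$-nodes preserve all meets in each coordinate. Least and greatest binders are written $\lfp$ and $\gfp$, since they denote least and greatest fixed points for $\sle$. A starred greatest binder is given by
\[
\gfp^*X.\eta=\bigsqcup\{a\in A\mid a\sle\eta(a)\}.
\]
This join is directed, because the set is closed under finite joins.

A bar changes the sign of an element or a formula. Thus $x\sle y$ iff $\ov y\sle\ov x$, and $x$ is closed iff $\ov x$ is open. For a signed formula or an inequality $\theta$, we let $\theta^*$ be the result of starring all binders, and $\theta^\circ$ the result of \emph{starring only the greatest binders}.

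\paragraph{Residuals.}
Let $G$ be a $G$-node with one distinguished coordinate, which we write last. Since $G$ preserves meets in that coordinate, there is a monotone map $R_G$ on $\Ad$ such that
\begin{equation}\label{eq:res}
R_G(k,\vec m)\sle x\iff k\sle G(\ov{\vec m},x).
\end{equation}
The following forms of Esakia's lemma are well known (see~\cite{CP}). A proof is given in the appendix.

\begin{lemma}\label{lem:esakia}
\begin{enumerate}
\item Each of $\sqcup,\sqcap,F,G$ sends open tuples to open elements and preserves up-directed joins of open tuples.
\item Each of $\sqcup,\sqcap,F,G,R_G$ sends closed tuples to closed elements and preserves down-directed meets of closed tuples.
\end{enumerate}
\end{lemma}

\section{Canonicity results}\label{sec:results}

A set $\Sigma$ of mu-inequalities is \emph{canonical} if $\A\models\Sigma$ implies $\Ad\models\Sigma$ for every mu-algebra $\A$. A mu-inequality $\iota$ is \emph{tame canonical} if, for every mu-algebra $\A$, we have $\A\models\iota$ iff $\Ad\models\iota^*$.

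If $\theta$ has only least binders, its \emph{$m$-th unfolding} $\theta^{[m]}$ is the binder-free formula obtained by replacing each $\lfp X.\eta$, innermost first, with the $m$-fold iterate of $\eta$ starting from $0$. An inequality is unfolded by unfolding its two signed trees.

\begin{theorem}\label{thm:main}
Let $\iota$ be an inductive mu-inequality. For every mu-algebra $\A$,
\[
\A\models\iota\quad\Longrightarrow\quad\Ad\models\iota^\circ .
\]
In particular:
\begin{enumerate}
\item If all binders of $\iota$ are least, then $\iota$ is canonical. Moreover, for every LE $\A$, we have $\Ad\models\iota$ iff $\A\models\iota^{[m]}$ for all $m$.
\item If all binders of $\iota$ are greatest, then $\iota$ is tame canonical.
\end{enumerate}
\end{theorem}

The proof consists of the two steps
\[
\A\models\iota\quad\Longrightarrow\quad\Ad\models_\A\iota^\circ\quad\Longleftrightarrow\quad\Ad\models\iota^\circ .
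\]
Unlike the U-shaped argument of~\cite{CC}, it never stars a least binder. This is why no hypothesis on the fixed points of $\A$ is needed. No irreducible elements are used, so the theorem also holds for the constructive canonical extensions of~\cite{CCPZ}.

\begin{theorem}\label{thm:char}
A set $\Sigma$ of recursive mu-inequalities is canonical if and only if there is a set $\Gamma$ of binder-free inductive inequalities such that
\begin{enumerate}
\item[(i)] every mu-algebra validating $\Sigma$ validates $\Gamma$, and
\item[(ii)] for every LE $\A$, if $\Ad\models\Gamma$ then $\Ad\models\Sigma$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:conv}
\begin{enumerate}
\item A recursive mu-inequality whose binders are all greatest is canonical iff it is equivalent, on mu-algebras, to a finite set of binder-free inductive inequalities.
\item A binder-free recursive inequality is preserved by the canonical extensions of all members of $\Var$ iff it is equivalent, on $\Var$, to a finite set of binder-free inductive inequalities.
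\end{enumerate}
\end{cor}

The criterion in Theorem~\ref{thm:char} is not effective, and by Proposition~\ref{prop:undec} no exact criterion can be effective in general. We do not obtain a corresponding characterization of tame canonicity.

\section{Syntactic classes}\label{sec:classes}

An \emph{order type} $\epsilon$ assigns a sign to each propositional variable. A leaf labelled by a propositional variable is \emph{critical} if it has the assigned sign. We write $p$ for a critical leaf and $\ov p$ for a non-critical one, and we regard $V(p)$ as an element of sign $\epsilon(p)$. A signed formula is \emph{non-critical} if it has no critical leaf. It may contain arbitrary connectives and binders.

\begin{definition}\label{def:classes}
The \emph{PIA formulas} $P$ and the \emph{skeleton formulas} $S$ are the signed formulas given by
\begin{align*}
P&::=p\mid X\mid N\mid P\sqcap P\mid G(\vec N,P)\mid\gfp X.P,\\
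S&::=P_0\mid X\mid S\sqcup S\mid F(S,\dots,S)\mid\lfp X.S .
\end{align*}
Here $N$ and the entries of $\vec N$ are non-critical sentences, $P_0$ is a PIA sentence, and $P$ may occupy any coordinate of $G$.

A mu-inequality $\phi\le\psi$ is \emph{recursive} if $+\phi$ and $-\psi$ are skeleton formulas for some $\epsilon$. It is \emph{inductive} if, in addition, there is a strict partial order $<_\Omega$ on the propositional variables such that every use of the clause $G(\vec N,P)$ satisfies:
\begin{description}
\item[($\Omega$)] $q<_\Omega p$ whenever $q$ occurs in $\vec N$ and $p$ has a critical occurrence in $P$.
\end{description}
\end{definition}

A \emph{skeleton term} is built from placeholders and fixed point variables by $\sqcup$, $F$-nodes and $\lfp$. Every recursive mu-inequality can be written as $\sigma(P_1,\dots,P_n)$, where the $P_i$ are PIA sentences and $\sigma$ is an inequality between skeleton terms. We call $\sigma$ a \emph{skeleton inequality}. If $\sigma$ holds at $\vec x$, then it holds at every $\vec y\sle\vec x$.

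\begin{remark}\label{rem:compare}
In~\cite{CC,CCPZ} these classes are defined by requiring each critical branch to consist of skeleton nodes followed by PIA nodes. As printed, those definitions constrain only branches ending in propositional variables. The proofs also require the branches from a binder on a critical branch to its bound variable to have the corresponding form (see \cite[Lemma 10.5]{CC}). Example~\ref{ex:loeb} shows that this proviso is necessary, and we take it to be part of those definitions.

So understood, their recursive and inductive classes are contained in ours. Our grammar also allows an $F$-node below a binder to have several arguments containing critical leaves or bound variables, as in the continuous fragment of~\cite{Fon}.

In a restricted inductive inequality all binders are least and lie on critical branches, and a further condition (NL) limits where variables may occur below them. In a tame inductive inequality all binders are greatest, none lies on a critical branch, and $\Omega$ is empty. These classes therefore fall under parts 1 and 2 of Theorem~\ref{thm:main}, respectively.
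\end{remark}

\section{Approximation of fixed points}\label{sec:approx}

Fix an LE $\A$. A monotone map $\prod_r(A^\delta)^{s_r}\to(A^\delta)^s$ is \emph{continuous} if it preserves up-directed joins. It is \emph{open-continuous} if it sends open tuples to open elements and preserves up-directed joins of open tuples. We view a signed formula as a monotone function of its leaves, with $p$ and $\ov p$ as independent arguments.

The case of $\gfp^*$ in the next lemma is the Esakia lemma of~\cite{BH} and \cite[Section 8]{CC}. What matters here is that the \emph{standard} least fixed point has the same property.

\begin{lemma}\label{lem:cont}
For every signed formula $\theta$, the function $\theta^\circ$ is open-continuous. Every skeleton term is continuous.
\end{lemma}

\begin{proof}
Both classes of maps contain the projections and the constants from $A$, and are closed under composition and pointwise joins. The connectives are open-continuous by Lemma~\ref{lem:esakia}, and $\sqcup$ and the $F$-nodes are continuous.

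Let $E(\vec x,X)$ belong to either class. Put $E_0=0$ and $E_{\beta+1}(\vec x)=E(\vec x,E_\beta(\vec x))$, and take pointwise joins at limit ordinals. By induction every $E_\beta$ belongs to the same class. For large enough $\beta$ we have $E_\beta=\lfp X.E$.

Finally, let $E$ be open-continuous. The values of $\gfp^*X.E$ are open by definition. Let $(\vec o_i)$ be an up-directed family of open tuples, and suppose $a\in A$ satisfies
\[
a\sle E\Big(\bigsqcup_i\vec o_i,a\Big)=\bigsqcup_iE(\vec o_i,a).
\]
By compactness $a\sle E(\vec o_i,a)$ for some $i$, so $a\sle\gfp^*X.E(\vec o_i,X)$. Thus $\gfp^*X.E$ preserves the join.
\end{proof}

\begin{lemma}\label{lem:unfold}
Let $\theta$ have only least binders. If $\vec x$ is open, or if $\theta$ is a skeleton term and $\vec x$ is arbitrary, then $\theta(\vec x)=\bigsqcup_m\theta^{[m]}(\vec x)$. The join is that of an increasing chain.
\end{lemma}

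\begin{proof}
By monotonicity, $\theta^{[m]}\sle\theta^{[m+1]}\sle\theta$. We prove the equality by induction on $\theta$. The steps for connectives follow from open-continuity in the first case and continuity in the second.

Let $\theta=\lfp X.\eta$ and $u=\bigsqcup_m\theta^{[m]}(\vec x)$. In the first case $u$ is open. The induction hypothesis at $(\vec x,u)$ and the (open-)continuity of $\eta^{[l]}$ give
\[
\eta(\vec x,u)=\bigsqcup_{l,m}\eta^{[l]}\big(\vec x,\theta^{[m]}(\vec x)\big).
\]
The term with indices $l,m$ lies below $\theta^{[\max(l,m)+1]}(\vec x)$. So $u$ is a pre-fixed point, and $\theta(\vec x)\sle u$.
\end{proof}

\begin{lemma}\label{lem:skel}
A skeleton inequality $\sigma$ holds at $\vec x$ in $\Ad$ iff $\sigma^{[m]}$ holds at $\vec k$ for all $m$ and all closed $\vec k\sle\vec x$.
\end{lemma}

\begin{proof}
By density and Lemma~\ref{lem:esakia}, the closed tuples below $\vec x$ form an up-directed set with join $\vec x$. Let $\sigma$ be $\sigma_1\le\sigma_2$. In the original order of $\Ad$, Lemmas~\ref{lem:cont} and~\ref{lem:unfold} give
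\[
\sigma_1(\vec x)=\bigvee_{m,\vec k}\sigma_1^{[m]}(\vec k),\qquad
\sigma_2(\vec x)=\bigwedge_{m,\vec k}\sigma_2^{[m]}(\vec k).
\]
The first family increases and the second decreases with $(m,\vec k)$. Since the index set is directed, the claim follows.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $\A$ be a mu-algebra and $V$ an admissible assignment. For every signed formula $\theta$,
\[
\theta^\circ(V)\sle\theta^\A(V)=\theta^*(V).
\]
If $\theta$ has only greatest binders, then also $\theta^\A(V)\sle\theta(V)$.
\end{lemma}

\begin{proof}
The equality follows by induction, since a set with a least or greatest member has that member as its meet or join in both algebras. The inequality is also proved by induction, and only the binders need attention.

If $\theta=\lfp X.\eta$ and $u=\theta^\A(V)$, then $\eta^\circ(V,u)\sle\eta^\A(V,u)\sle u$. Hence $\theta^\circ(V)\sle u$. If $\theta=\gfp X.\eta$ and $a\in A$ satisfies $a\sle\eta^\circ(V,a)$, then $a\sle\eta^\A(V,a)$, and so $a\sle\theta^\A(V)$. Taking the join over $a$ gives $\theta^\circ(V)\sle\theta^\A(V)$.

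For the last statement, apply the inequality to $\ov\theta$, which has only least binders.
\end{proof}

\section{The Ackermann lemma}\label{sec:ack}

Fix an LE $\A$, an order type, and a linear order $<_\Omega$ on a finite set of propositional variables. The next lemma first lowers the value of a variable to a closed element, and then raises it to an element of $A$.

\begin{lemma}\label{lem:ack}
Let $P$ be a PIA formula satisfying $(\Omega)$, and let $p$ be a propositional variable. Let $V$ be an assignment on $\Ad$ which sends fixed point variables into $A$, and let $k\sle P^\circ(V)$ be closed.
\begin{enumerate}
\item Suppose $V(q)$ is closed for all $q<_\Omega p$. Then there is a closed $c\sle V(p)$ such that $k\sle P^\circ(V[p:=x])$ whenever $c\sle x\sle V(p)$.
\item Suppose $V(q)$ is closed for all $q$, and lies in $A$ for all $q>_\Omega p$. Then there is $a\in A$ with $V(p)\sle a$ such that $k\sle P^\circ(V[p:=x])$ whenever $V(p)\sle x\sle a$.
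\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $P$, for all $k$ and $V$ at once. Each part has a case which needs no induction.

In part 1, suppose $p$ has no critical occurrence in $P$. Then lowering $V(p)$ can only raise $P^\circ(V)$, and $c=0$ works.

In part 2, suppose every variable with a critical occurrence in $P$ is above $p$. Then all leaves of $P$ have open values, and $p$ occurs only as $\ov p$. The element $\ov{V(p)}$ is the up-directed join of the elements $\ov a$ with $V(p)\sle a\in A$. By Lemma~\ref{lem:cont} and compactness, $k\sle P^\circ(V[p:=a])$ for one such $a$. The same then holds for all $x\sle a$.

These cases cover $P=X$ and $P=N$. From now on we may assume that $P$ has a critical occurrence of $p$ in part 1, and of some $q\le_\Omega p$ in part 2.

If $P$ is a critical leaf, take $c=k$ in part 1 and $a=1$ in part 2. If $P=P_1\sqcap P_2$, take the join of the two elements $c$, or the meet of the two elements $a$, given by the induction hypothesis.

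Let $P=G(\vec N,P_1)$. By $(\Omega)$, all variables of $\vec N$ are below $p$. So they have closed values, and $\vec N^\circ(V)$ does not depend on $V(p)$. By Lemma~\ref{lem:cont} this tuple is open. Hence
\[
k_1=R_G\big(k,\ov{\vec N^\circ(V)}\big)
\]
is closed. For every $x$, (\ref{eq:res}) shows that $k\sle P^\circ(V[p:=x])$ iff $k_1\sle P_1^\circ(V[p:=x])$. Apply the induction hypothesis to $k_1$ and $P_1$.

Let $P=\gfp X.P_1$. By compactness there is $b\in A$ with $k\sle b\sle P_1^\circ(V[X:=b])$. Apply the induction hypothesis to $b$, $P_1$ and $V[X:=b]$. For all $x$ in the resulting interval, $b\sle P_1^\circ(V[p:=x][X:=b])$. Therefore $k\sle b\sle P^\circ(V[p:=x])$.
\end{proof}

\section{Canonicity of the inductive mu-inequalities}\label{sec:ind}

\begin{prop}\label{prop:adm}
Let $\iota$ be an inductive mu-inequality and $\A$ an LE. Then $\Ad\models_\A\iota^\circ$ iff $\Ad\models\iota^\circ$.
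\end{prop}

\begin{proof}
Only the direction from left to right needs proof. Write $\iota=\sigma(P_1,\dots,P_n)$, so that $\iota^\circ=\sigma(P_1^\circ,\dots,P_n^\circ)$. Extend $<_\Omega$ to a linear order on the variables of $\iota$. Let $V$ be any assignment. By Lemma~\ref{lem:skel} it suffices to show that $\sigma$ holds at every closed tuple $\vec k$ with $k_i\sle P_i^\circ(V)$ for all $i$.

Go through the variables in increasing order. At each variable apply Lemma~\ref{lem:ack}(1) to all the $P_i$, and replace its value with the join of the $n$ elements $c$ obtained. All values are now closed. Next go through the variables in decreasing order, applying Lemma~\ref{lem:ack}(2) and taking the meet of the $n$ elements $a$. Every step preserves the inequalities $k_i\sle P_i^\circ$.

We arrive at an admissible assignment $W$ with $k_i\sle P_i^\circ(W)$ for all $i$. By hypothesis $\sigma$ holds at $(P_i^\circ(W))_i$, and hence at $\vec k$.
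\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\A\models\iota$. Lemma~\ref{lem:compare}, applied to both signed trees of $\iota$, gives $\Ad\models_\A\iota^\circ$. By Proposition~\ref{prop:adm}, $\Ad\models\iota^\circ$.

If all binders are least, then $\iota^\circ=\iota$, so $\iota$ is canonical. For an arbitrary LE $\A$, Lemma~\ref{lem:unfold} shows that $\iota$ holds in $\Ad$ under an admissible assignment iff all $\iota^{[m]}$ do. The unfoldings are binder-free, so they can be evaluated in $\A$. Proposition~\ref{prop:adm} now gives the second claim of part 1.

If all binders are greatest, then $\iota^\circ=\iota^*$. Thus $\A\models\iota$ implies $\Ad\models\iota^*$, and the converse follows from the equality in Lemma~\ref{lem:compare}.
\end{proof}

\section{Canonicity of the recursive mu-inequalities}\label{sec:rec}

Theorem~\ref{thm:char} rests on the following transfer result. Note that the members of $\K$ need not be mu-algebras.

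\begin{theorem}\label{thm:transfer}
Let $\K$ be a class of LEs closed under ultraproducts, and let $\Gamma$ be the set of binder-free inductive inequalities valid in $\K$. Suppose that $\Ad\models\Gamma$ and that a recursive mu-inequality $\iota$ fails in $\Ad$. Then $\iota$ fails in $\Bd$ for some $\B\in\K$.
\end{theorem}

The proof occupies the next four paragraphs. No binder is starred in this section. Write $\iota=\sigma(P_1,\dots,P_n)$, and let $\iota$ fail under $V$. By Lemma~\ref{lem:skel} there are an unfolding $\tau$ of $\sigma$ and closed elements $j_i\sle P_i(V)$ such that $\tau$ fails at $\vec j$. We describe the tuple $\vec j$ by binder-free PIA formulas, realize the description in some $\B\in\K$, and transport $V$ to $\Bd$.

\paragraph{Paths and tests.}
We define signed \emph{paths} and \emph{tests} by simultaneous recursion. Each path $t$ comes with a new propositional variable $q_t$, whose critical sign is the sign of $t$.
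\begin{itemize}
\item Each $i\in\{1,\dots,n\}$ is a path, with root $i$ and the sign of $P_i$.
\item A test is a binder-free signed formula in which every variable leaf is a critical leaf $q_t$. In particular, the tests of a given sign include $0$ and $1$ and are closed under $\sqcup$ and $\sqcap$.
\item Let $t$ be a path and $G$ a $G$-node of the same sign, with a distinguished coordinate. Let $\vec\alpha$ be tests such that $\ov{\vec\alpha}$ fits the other coordinates of $G$. Then $(t,G,\vec\alpha)$ is a path. It has the root of $t$ and the sign of the distinguished coordinate.
\end{itemize}
Each path $t$ determines a context $t[\cdot]$ and a value $t^A$ in $\Ad$:
\begin{align*}
i[x]&=x,&(t,G,\vec\alpha)[x]&=t[G(\ov{\vec\alpha},x)],\\
i^A&=j_i,&(t,G,\vec\alpha)^A&=R_G(t^A,\vec\alpha^A).
\end{align*}
Here $\theta^A$ denotes the value of a formula $\theta$ under the assignment $q_t\mapsto t^A$. By Lemma~\ref{lem:esakia}, the values of all paths and tests are closed. If $t$ has root $i$, then repeated use of (\ref{eq:res}) gives
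\begin{equation}\label{eq:path}
t^A\sle\theta^A\iff j_i\sle t[\theta]^A .
\end{equation}

\paragraph{The algebra $\B$.}
Let $\Delta_i$ consist of the following formulas, where $t$ ranges over the paths with root $i$:
\[
t[q_t],\qquad\text{and}\qquad t[\ov\alpha]\ \text{ for each test $\alpha$ with }t^A\sle\ov{\alpha^A}.
\]
By (\ref{eq:path}), $j_i\sle\theta^A$ for all $\theta\in\Delta_i$. The formulas $t[\ov\alpha]$ are non-critical. The formulas $t[q_t]$ are PIA formulas, and they satisfy $(\Omega)$ if the variables are ordered by the stage at which their paths are constructed.

Consequently, for finite sets $\Delta_i'\subseteq\Delta_i$, the inequality
\[
\tau\Big(\bigsqcap\Delta_1',\dots,\bigsqcap\Delta_n'\Big)
\]
is binder-free and inductive. It fails in $\Ad$, so it is not in $\Gamma$, and so it fails in some member of $\K$. Treat the $q_t$, together with new symbols $b_1,\dots,b_n$, as constants. Interpreting $b_i$ as the value of $\bigsqcap\Delta_i'$ shows that the first-order theory
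\[
\{\,\tau\text{ fails at }\vec b\,\}\ \cup\ \{\,b_i\sle\theta\mid 1\le i\le n,\ \theta\in\Delta_i\,\}
\]
is finitely satisfiable in $\K$. As $\K$ is closed under ultraproducts, the theory is satisfied in some $\B\in\K$.

Write $\alpha^B\in B$ for the value of a test in this model. Define closed elements of $\Bd$ by $i^B=b_i$ and $(t,G,\vec\alpha)^B=R_G(t^B,\vec\alpha^B)$. The analogue of (\ref{eq:path}) for $\Bd$ gives, for all paths $t$ and tests $\alpha$,
\begin{equation}\label{eq:B}
t^B\sle q_t^B,\qquad\text{and}\qquad t^A\sle\ov{\alpha^A}\ \Longrightarrow\ t^B\sle\ov{\alpha^B}.
\end{equation}

\paragraph{An adjunction.}
Primed letters will denote elements of $\Bd$. For each sign, for closed $k'$ in $\Bd$ and open $o$ in $\Ad$, put
\[
\ell(k')=\bigsqcap\{\alpha^A\mid k'\sle\alpha^B\},\qquad
h(o)=\bigsqcup\{\alpha^B\mid\alpha^A\sle o\},
\]
where $\alpha$ ranges over the tests of that sign. The first set is a down-directed set of closed elements, and the second is an up-directed subset of $B$. By compactness in each algebra,
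\[
\ell(k')\sle o\iff\exists\alpha\,(k'\sle\alpha^B\text{ and }\alpha^A\sle o)\iff k'\sle h(o).
\]
Extend these monotone maps to all elements by
\[
\ell(x')=\bigsqcup\{\ell(k')\mid k'\sle x',\ k'\text{ closed}\},\qquad
h(x)=\bigsqcap\{h(o)\mid x\sle o,\ o\text{ open}\}.
\]
By density, $\ell(x')\sle x$ iff $x'\sle h(x)$. In particular, $h$ preserves all meets.

\begin{lemma}\label{lem:lax}
For every signed formula $\theta$, viewed as a function of its leaves, and every tuple $\vec x$ from $\Ad$, we have $\theta(h\vec x)\sle h(\theta(\vec x))$.
\end{lemma}

\begin{proof}
We use induction on $\theta$, and first check the claim for single connectives. For $0$ and $\sqcup$ it follows from monotonicity, and for $1$ and $\sqcap$ from the preservation of meets.

Consider an $F$-node, and let $\vec k'\sle h\vec x$ be closed. Whenever $\vec k'\sle\vec\alpha^B$, the closed element $F(\vec k')$ lies below $F(\vec\alpha)^B$. Hence $\ell(F(\vec k'))\sle F(\vec\alpha^A)$. Taking the meet over all such $\vec\alpha$ and using Lemma~\ref{lem:esakia}(2), we get
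\[
\ell(F(\vec k'))\sle F(\ell\vec k')\sle F(\vec x).
\]
So $F(\vec k')\sle h(F(\vec x))$. The join of the left-hand side over all $\vec k'$ is $F(h\vec x)$.

Consider a $G$-node, and let $\vec o$ be open with $\vec x\sle\vec o$. Whenever $\vec\alpha^A\sle\vec o$, the open element $G(\vec o)$ lies above $G(\vec\alpha)^A$. Hence $G(\vec\alpha^B)\sle h(G(\vec o))$. Taking the join over all such $\vec\alpha$ and using Lemma~\ref{lem:esakia}(1), we get
\[
G(h\vec x)\sle G(h\vec o)\sle h(G(\vec o)).
\]
The meet of the right-hand side over all $\vec o$ is $h(G(\vec x))$.

If $\theta=\lfp X.\eta$ and $u=\theta(\vec x)$, then $\eta(h\vec x,hu)\sle h(\eta(\vec x,u))=hu$. Hence $\theta(h\vec x)\sle hu$.

If $\theta=\gfp X.\eta$ and $u'=\theta(h\vec x)$, then
\[
u'=\eta(h\vec x,u')\sle\eta(h\vec x,h\ell u')\sle h(\eta(\vec x,\ell u')).
\]
So $\ell u'$ is a post-fixed point of $\eta(\vec x,\cdot)$. This gives $\ell u'\sle\theta(\vec x)$, that is, $u'\sle h(\theta(\vec x))$.
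\end{proof}

\paragraph{Transporting the assignment.}
Put $V'(p)=h(V(p))$ for each variable $p$ of $\iota$, using the critical sign of $p$. If $N$ is a non-critical sentence, then all leaves of $\ov N$ labelled by propositional variables are critical. So Lemma~\ref{lem:lax} gives
\begin{equation}\label{eq:N}
\ov N(V')\sle h\big(\ov N(V)\big).
\end{equation}

Let $k$ and $k'$ be closed elements of $\Ad$ and $\Bd$ of the same sign. Write $k\rhd k'$ if there is a set $T$ of paths such that $\{t^A\mid t\in T\}$ is down-directed with meet $k$, and $k'\sle t^B$ for all $t\in T$. For arbitrary elements of the same sign, write $x\preceq x'$ if $k\rhd k'$ and $k\sle x$ together imply $k'\sle x'$. The relation $\preceq$ is closed under arbitrary meets of pairs.

\begin{lemma}\label{lem:pia}
Let $P$ be a PIA formula in the variables of $\iota$. Extend $V$ and $V'$ to its free fixed point variables so that $V(X)\preceq V'(X)$. Then $P(V)\preceq P(V')$.
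\end{lemma}

\begin{proof}
We use induction on $P$. The cases $X$ and $P_1\sqcap P_2$ are immediate. For $\gfp X.P_1$, consider the transfinite iterations of $P_1$ starting from $1$ in the two algebras. They are related by $\preceq$ at every stage, by the induction hypothesis at successors and by closure under meets elsewhere. Both eventually reach the greatest fixed point.

In the remaining cases, let $T$ witness $k\rhd k'$ and suppose $k\sle P(V)$. We must show that $k'\sle P(V')$.

Let $P=p$. For $t\in T$ we have $k'\sle t^B\sle q_t^B$ by (\ref{eq:B}), and so $\ell(k')\sle q_t^A=t^A$. Hence $\ell(k')\sle k\sle V(p)$, which means that $k'\sle V'(p)$.

Let $P=N$. Then $\ov N(V)\sle\ov k$, and $\ov k$ is open. By (\ref{eq:N}),
\[
\ov N(V')\sle h(\ov k)=\bigsqcup\{\alpha^B\mid\alpha^A\sle\ov k\}.
\]
If $\alpha^A\sle\ov k$, then $k$ lies below the open element $\ov{\alpha^A}$. By compactness $t^A\sle\ov{\alpha^A}$ for some $t\in T$. Then (\ref{eq:B}) gives $k'\sle t^B\sle\ov{\alpha^B}$, that is, $\alpha^B\sle\ov{k'}$. Therefore $\ov N(V')\sle\ov{k'}$, as required.

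Let $P=G(\vec N,P_1)$. Take any closed tuple $\vec m'\sle\ov{\vec N}(V')$. By (\ref{eq:N}) we have $\ell\vec m'\sle\ov{\vec N}(V)$, and so (\ref{eq:res}) gives
\[
R_G(k,\ell\vec m')\sle P_1(V).
\]
Consider the paths $(t,G,\vec\alpha)$ with $t\in T$ and $\vec m'\sle\vec\alpha^B$. By Lemma~\ref{lem:esakia}(2), their values in $\Ad$ form a down-directed set with meet $R_G(k,\ell\vec m')$. Their values in $\Bd$ all lie above $R_G(k',\vec m')$. Thus
\[
R_G(k,\ell\vec m')\rhd R_G(k',\vec m').
\]
The induction hypothesis yields $R_G(k',\vec m')\sle P_1(V')$, that is, $k'\sle G(\ov{\vec m'},P_1(V'))$. By density, $\vec N(V')$ is the meet of the tuples $\ov{\vec m'}$. Since $G$ preserves meets in each coordinate, $k'\sle P(V')$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:transfer}]
The set $T=\{i\}$ witnesses $j_i\rhd b_i$. Since $j_i\sle P_i(V)$, Lemma~\ref{lem:pia} gives $b_i\sle P_i(V')$. The unfolding $\tau$ fails at $\vec b$. By Lemma~\ref{lem:skel}, $\iota$ fails in $\Bd$ under $V'$.
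\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Suppose (i) and (ii) hold, and let $\A$ be a mu-algebra validating $\Sigma$. Then $\A\models\Gamma$, so $\Ad\models\Gamma$ by the binder-free case of Theorem~\ref{thm:main}. Hence $\Ad\models\Sigma$.

Conversely, let $\Sigma$ be canonical. The class $\K$ of mu-algebras validating $\Sigma$ is closed under ultraproducts. Let $\Gamma$ be as in Theorem~\ref{thm:transfer}. Then (i) holds by definition. Since $\Bd\models\Sigma$ for all $\B\in\K$, Theorem~\ref{thm:transfer} gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conv}]
For part 1, suppose first that $\iota$ is equivalent on mu-algebras to a set of binder-free inductive inequalities. That set is canonical and canonical extensions are mu-algebras, so $\iota$ is canonical.

Conversely, let $\iota$ be canonical and take $\Gamma$ from Theorem~\ref{thm:char}. If a mu-algebra $\A$ validates $\Gamma$, then $\Ad\models\Gamma$, and so $\Ad\models\iota$. The last statement of Lemma~\ref{lem:compare} gives $\A\models\iota$. Thus $\iota$ and $\Gamma$ are equivalent on mu-algebras. A finite subset of $\Gamma$ suffices, since otherwise an ultraproduct of mu-algebras would validate $\Gamma$ and refute $\iota$.

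Part 2 is proved in the same way, applying Theorem~\ref{thm:transfer} to $\K=\{\B\in\Var\mid\B\models\iota\}$. Here Proposition~\ref{prop:adm} gives the preservation of $\Gamma$ for all LEs, and $\iota$ passes from $\Ad$ to its subalgebra $\A$.
\end{proof}

\section{Examples}\label{sec:ex}

We now use the language of~\cite{CC} and the original order $\le$. The algebras in the counterexamples are powerset algebras, so they are modal bi-Heyting algebras of the second kind. We identify the canonical extension of the algebra of a Kripke frame with the algebra of its ultrafilter extension.

\begin{example}
The following inequalities are inductive, with $\epsilon(p)=+$:
\begin{align*}
\mu X.(\Box p\vee\Diamond X)&\le\nu Y.(\Diamond p\wedge\Box Y),\\
\Diamond\nu X.(p\wedge\Box X)&\le\Box\mu Y.(p\vee\Diamond Y).
\end{align*}
By Theorem~\ref{thm:main}, the first is canonical and the second is tame canonical. Neither is restricted inductive or tame inductive, because under either order type one binder lies on a critical branch and the other does not. The inequality of \cite[Example 4.9]{CC}, which also lies outside both classes, is preserved once the binders on its right-hand side are starred.
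\end{example}

The next two examples show that the starring in Theorem~\ref{thm:main} cannot be reversed for either kind of binder, whether or not the binder lies on a critical branch.

\begin{example}[Greatest binders must be starred]\label{ex:greatest}
(a) The inequality $\top\le\mu X.\Box X$ is inductive and has no critical branch. It is valid in the algebra $\A$ of the frame $(\omega,>)$. In $\Ad$ we have $\mu X.\Box X=\bigvee_m\Box^m\bot$ by Lemma~\ref{lem:unfold}. Each $\Box^m\bot$ is a finite subset of $\omega$, so by compactness this join is not $\top$.

(b) The inequality $\nu X.\Box(p\wedge X)\le p$ is inductive with $\epsilon(p)=+$, and its binder lies on the critical branch. Let $f$ be a permutation of a countable set whose orbits are finite, with exactly one orbit of each size. The inequality is valid in the frame given by the graph of $f$.

Let $Z$ contain one point from each orbit, and let $u$ be a non-principal ultrafilter containing $Z$. For $m\ge1$ the set $Z\cap f^m[Z]$ is finite, so $f^m(u)\ne u$. In the ultrafilter extension each point $v$ has the single successor $f(v)$. Hence the inequality fails at $u$ when $p=\{f^m(u)\mid m\ge1\}$.
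\end{example}

\begin{example}[Least binders must not be starred]\label{ex:least}
The inequality $\mu X.(p\vee\Diamond X)\le p$ is inductive under both order types. Its binder lies on a critical branch for one of them and not for the other. It is valid in $\A=\mathcal P(\omega)$ when $\Diamond$ and $\Box$ are the identity. Let $p$ be the join in $\Ad$ of the finite subsets of $\omega$. Then $p\neq\top$ by compactness, but $\mu^*X.(p\vee\Diamond X)=\top$.
\end{example}

\begin{example}[Condition $(\Omega)$ and the proviso in Remark~\ref{rem:compare}]\label{ex:loeb}
Let $\A=\mathcal P(\omega+1)$. Let $\Box$ be the box of the relation $>$, and let $\Diamond a=\{\omega\}$ for all $a\ne\varnothing$. L\"ob's inequality $\Box(\Box p\to p)\le\Box p$ is recursive and valid in $\A$. Its non-canonicity is well known. Indeed, every non-principal ultrafilter $u$ is a successor of itself and of $\omega$, while $\omega$ is not a successor of any point. If $p$ is the complement of $\{u,\omega\}$, then $\omega$ satisfies $\Box(\Box p\to p)$ but not $\Box p$. So Theorem~\ref{thm:main} does not extend to the recursive class.

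Now consider
\[
\mu X.\big(p\vee(\Diamond\top\wedge\Box(\Box p\to X))\big)\le p\vee\Box p .
\]
It is valid in $\A$, because $p\cup(\{\omega\}\cap\Box p)$ is a pre-fixed point by L\"ob's inequality. It fails in $\Ad$ at $\omega$ under the assignment above. For $\epsilon(p)=+$ its only critical branch is $+\mu,+\vee,+p$. So it would be restricted inductive if the branch ending in $X$ were left unconstrained.
\end{example}

\begin{example}[Validity is not reflected]
Section 3 of~\cite{CC} does not settle whether $\Ad\models\iota$ implies $\A\models\iota$ for restricted inductive $\iota$ and $\A$ of the second kind. It does not. On $\A=\mathcal P(\omega\cup\{\infty\})$ put $\Box a=a\cup\omega$. Let $\Diamond a$ be $\{n+1\mid n\in a\cap\omega\}$, with $\infty$ added if $a$ is infinite. Let $\iota$ be
\[
\mu X.\big(((\Diamond\top\to\bot)\wedge p)\vee\Diamond X\big)\le\Box\bot .
\]
Here $\Diamond\top\to\bot=\{0\}$ and $\Box\bot=\omega$. Each unfolding of the left-hand side denotes a finite subset of $\omega$, so $\Ad\models\iota$ by Theorem~\ref{thm:main}(1). But for $p=\top$, the least fixed point in $\A$ contains $\omega$ as a subset, and therefore contains $\infty$.
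\end{example}

Finally, a routine tiling argument shows that the sufficient conditions of Theorem~\ref{thm:main} cannot be replaced with decidable exact ones.

\begin{prop}\label{prop:undec}
Over Boolean algebras with five diamonds, it is undecidable whether an inductive mu-inequality is canonical, and whether it is tame canonical.
\end{prop}

\begin{proof}
It is undecidable whether tiles $1,\dots,n$ with horizontal and vertical compatibility relations $C_1,C_2$ can tile $\omega\times\omega$~\cite{Ber}. Given such tiles, put $c_i=\Diamond_1\top\wedge\Diamond_3^i\top\wedge\neg\Diamond_3^{i+1}\top$. These formulas are pairwise exclusive. Consider, for $r=1,2$ and $1\le i\le n$, the inequalities
\begin{gather*}
\Diamond_rp\le\Box_rp,\qquad\Diamond_1\Diamond_2p\le\Box_2\Box_1p,\qquad
c_i\le\Diamond_r\bigvee_{(i,j)\in C_r}c_j,\\
\top\le\Diamond_4\bigvee_jc_j,\qquad\top\le\mu X.\Box_5X .
\end{gather*}
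Combine these inequalities $\phi\le\psi$ into the single inequality $\iota$ given by $\bigvee(\phi\wedge\neg\psi)\le\bot$. It is inductive with $\epsilon(p)=+$.

Suppose a non-trivial mu-algebra validates $\iota$. Its ultrafilter frame validates the binder-free inequalities above, since they are canonical. On the non-empty set of points satisfying some $c_i$, the first two relations are then commuting total functions which respect $C_1$ and $C_2$. This yields a tiling. So if there is no tiling, only the trivial algebra validates $\iota$, and $\iota$ is canonical.

Given a tiling, take the set $(\omega\times\omega)\cup\{e_0,\dots,e_{n-1}\}$. Let $R_1,R_2$ be the successor relations of the grid. Let $R_3$ send $e_{i+1}$ to $e_i$, and each cell with tile $i$ to $e_{i-1}$. Let $R_4$ be universal, and let $R_5$ be a copy of $(\omega,>)$ on the whole set. The algebra of this frame validates $\iota$. By Example~\ref{ex:greatest}(a), its canonical extension does not.

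For tame canonicity, replace the last inequality with $\mu X.(p\vee\Diamond_5X)\le p$, let $R_5$ be the identity, and use Example~\ref{ex:least}.
\end{proof}

\appendix
\section*{Appendix: Connectives on open and closed elements}

\begin{proof}[Proof of Lemma~\ref{lem:esakia}]
For $H$ among $\sqcup,\sqcap,F,G$ and an open tuple $\vec o$, we claim that
\begin{equation}\label{eq:H}
H(\vec o)=\bigsqcup\{H(\vec a)\mid\vec a\text{ from }A,\ \vec a\sle\vec o\}.
\end{equation}
For $\sqcup$ and $F$ this follows from the preservation of joins. For $G$ it is the definition of the $\pi$-extension of $g$, or dually of the $\sigma$-extension of $f$, at such a tuple. For $\sqcap$, let $k\sle o_1\sqcap o_2$ be closed. Compactness gives $a_r\in A$ with $k\sle a_r\sle o_r$, so $k\sle a_1\sqcap a_2$, and (\ref{eq:H}) follows by density.

By (\ref{eq:H}), $H(\vec o)$ is open. A tuple from $A$ below an up-directed join of open tuples lies below one of them, so (\ref{eq:H}) also shows that $H$ preserves such joins. This proves part 1. Changing signs gives part 2 for these four operations.

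Let $(k_i,\vec m_i)$ be a down-directed family of closed tuples with meet $(k,\vec m)$, and let $o$ be open with $R_G(k,\vec m)\sle o$. By (\ref{eq:res}) and part 1,
\[
\bigsqcap_ik_i\sle G\Big(\bigsqcup_i\ov{\vec m_i},\,o\Big)=\bigsqcup\{G(\ov{\vec m_i},a)\mid i\text{ arbitrary},\ a\in A,\ a\sle o\}.
\]
The right-hand side is an up-directed join of open elements. By compactness and directedness, there are $i$ and $a\sle o$ in $A$ with $k_i\sle G(\ov{\vec m_i},a)$. That is, $R_G(k_i,\vec m_i)\sle a\sle o$. Since $R_G(k,\vec m)$ is the meet of the open elements above it, it is both a meet of elements of $A$ and the meet of the elements $R_G(k_i,\vec m_i)$.
\end{proof}

\end{document}
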